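# Bounded extension from distinguished varieties with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knese proved a bounded extension theorem for distinguished varieties with no singularities on the torus. We show that bounded extension holds if and only if no two branches are tangent on the torus, in polydisks of every dimension. In the bidisk we find the exact rate at which it fails otherwise. We also describe the trace of $H^\infty(\mathbb D^2)$ on every $m$-sheeted analytic curve, with a linear extension operator of norm $O(m^32^m)$. The base $2$ is optimal.

## 1. Introduction

Let $\mathbb D$ be the unit disk, $\mathbb T$ its boundary, and $\mathbb E=\mathbb C\setminus\overline{\mathbb D}$. A *distinguished variety* is a set $V=Z_p\cap\mathbb D^2$, where $p$ is a nonconstant square-free polynomial whose zero set $Z_p$ lies in $\mathbb D^2\cup\mathbb T^2\cup\mathbb E^2$. A function on $V$ is *holomorphic* if it is locally the restriction of a holomorphic function. We write $\|f\|_V=\sup_V|f|$.

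### Previous results

Agler and McCarthy [AM] characterized distinguished varieties by the representation $\det(wI-\Phi(z))=0$, with $\Phi$ a pure rational matrix inner function. Knese [K1] reproved and refined this representation, and deduced the theorem that we improve here.

> **Theorem** [K1, Theorem 2.20]. If $V$ has no singularities on $\mathbb T^2$, every polynomial $f$ agrees on $V$ with a rational function $F$ such that $\sup_{\mathbb D^2}|F|\le C_V\|f\|_V$.

For varieties with singularities on $\mathbb T^2$, the best result I know is [K2, Theorem 11.3]. It replaces the constant by a growth bound that may blow up at the boundary. The later version for the symmetrized bidisk [DKS] again excludes boundary singularities.

Other extension theorems for the polydisk [Al, S, P, AAC, DEY] impose separation, embeddedness or general position conditions at the boundary. For singular hypersurfaces in strictly pseudoconvex domains, Alexandre and Mazzilli [AlM] test extendability on analytic disks, as we shall. Their condition yields an extension in BMO.

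### New results

An *$m$-sheeted curve* is the zero set $V\subset\mathbb D^2$ of
$$P(z,w)=w^m+a_1(z)w^{m-1}+\dots+a_m(z),$$
where the $a_i$ are holomorphic in $\mathbb D$, and the roots $w_1(z),\dots,w_m(z)$ lie in $\mathbb D$ and are distinct for $z$ outside a discrete set $\Sigma$. No algebraicity or boundary regularity is assumed. A distinguished variety is such a curve, with $m=\deg_wp$.

For $f$ holomorphic on $V$ and $z\notin\Sigma$, put $f_j(z)=f(z,w_j(z))$ and
$$\|f\|_z=\min\{\|h\|_\infty: h\in H^\infty(\mathbb D),\ h(w_j(z))=f_j(z)\text{ for all }j\}.$$
Let $\|f\|_{\mathcal P}=\sup_{z\notin\Sigma}\|f\|_z$, and let $\mathcal P(V)$ be the space on which this is finite. By Pick's theorem, $\|f\|_{\mathcal P}\le M$ means that the $m\times m$ matrices $\big[(M^2-f_i\bar f_j)/(1-w_i\bar w_j)\big]$ are all positive semidefinite. Every holomorphic extension $F$ of $f$ satisfies $\|F\|_\infty\ge\|f\|_{\mathcal P}$.

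**Theorem A.** *For every $m$-sheeted curve, $H^\infty(\mathbb D^2)|_V=\mathcal P(V)$. There is a linear extension operator $E:\mathcal P(V)\to H^\infty(\mathbb D^2)$ with*
$$\|Ef\|_\infty\le Cm^32^m\|f\|_{\mathcal P},$$
*where $C$ is an absolute constant. The factor $Cm^32^m$ cannot be replaced by a number smaller than $2^{m-1}$, even for nonlinear extension of polynomials from distinguished varieties.*

Now let $V$ be distinguished. Near each $\tau\in\mathbb T$ the roots $w_j$ are holomorphic (Lemma 4). Let $k_{ij}$ be the order of vanishing of $w_i-w_j$ at $\tau$, and define
$$\kappa(\tau)=\max_i\sum_{j\ne i}(k_{ij}-1)_+,\qquad \kappa(V)=\max_{\tau\in\mathbb T}\kappa(\tau),\qquad q_V(z)=\prod_{\tau\in\mathbb T}(z-\tau)^{\kappa(\tau)}.$$
The product is finite, and $\kappa(V)=0$ exactly when no two branches are tangent on $\mathbb T^2$.

Let $C_N(V)$ be the least constant such that every polynomial $f$ of degree at most $N$ in each variable agrees on $V$ with some $F\in H^\infty(\mathbb D^2)$ satisfying $\|F\|_\infty\le C_N(V)\|f\|_V$.

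**Theorem B.** *Let $V$ be any distinguished variety.*

1. *There is a linear operator $f\mapsto F$ extending each $f\in H^\infty(V)$ holomorphically to $\mathbb D^2$, with $|F(z,w)|\le C_V\|f\|_V/|q_V(z)|$.*
2. *This growth is optimal. For each $\tau\in\mathbb T$ there are $c>0$ and a rational $g\in H^\infty(V)$ such that every holomorphic extension $F$ of $g$ has $\sup_w|F(r\tau,w)|\ge c(1-r)^{-\kappa(\tau)}$ for $r$ near $1$.*
3. *$C_N(V)\asymp N^{\kappa(V)}$ for $N\ge1$, with constants depending on $V$.*

**Corollary C.** *For a distinguished variety the following are equivalent.*

- *(a) No two branches of $Z_p$ at a point of $\mathbb T^2$ are tangent.*
- *(b) Every $f\in H^\infty(V)$ has an extension in $H^\infty(\mathbb D^2)$.*
- *(c) There is a bounded linear extension operator $H^\infty(V)\to H^\infty(\mathbb D^2)$.*
- *(d) For some $K$, every polynomial $f$ agrees on $V$ with a polynomial $F$ such that $\sup_{\mathbb D^2}|F|\le K\|f\|_V$.*
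- *(e) For some $K$, $\|f(S,T)\|\le K\|f\|_V$ for all polynomials $f$ and all commuting Hilbert space contractions with $p(S,T)=0$.*

*In that case (d) and (e) hold for matrix polynomials, with $K$ independent of their size.*

For example, $(w-z)(w-z^2)=0$ has a node at $(1,1)$. It is excluded in [K1], but it has the extension property. On the other hand, the graphs of $z^2$ and $(3z-1)/(3-z)$ differ by $(1-z)^3/(3-z)$, so their union has $C_N\asymp N^2$.

**Theorem D.** *Let $d\ge2$, let $Z\subset\mathbb D^d\cup\mathbb T^d\cup\mathbb E^d$ be an algebraic curve, and let $V=Z\cap\mathbb D^d$. Then $H^\infty(\mathbb D^d)|_V=H^\infty(V)$ if and only if no two branches of $Z$ at a point of $\mathbb T^d$ are tangent. In that case there is a bounded linear extension operator.*

### Two elementary facts

Let $\rho(a,b)=|a-b|/|1-\bar ab|$ and $D_i(z)=\prod_{j\ne i}\rho(w_i(z),w_j(z))$. The least $H^\infty$ norm of a function equal to $1$ at $w_i$ and to $0$ at the other roots is $1/D_i$. Hence
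$$\frac{|f_i|}{D_i}-\sum_{j\ne i}\frac{|f_j|}{D_j}\ \le\ \|f\|_z\ \le\ \sum_j\frac{|f_j|}{D_j}.\tag{1}$$

By Cartan's extension theorem and Weierstrass division by $P$, a holomorphic $f$ on $V$ is the restriction of a function $\hat f=\sum_{i<m}c_i(z)w^i$ with $c_i$ holomorphic in $\mathbb D$. For $z\notin\Sigma$, $\hat f(z,\cdot)$ is the Lagrange interpolation polynomial.

## 2. Carleson measure lemmas

In Sections 2 and 3, $C$ denotes absolute constants. For a positive measure on $\mathbb D$ put
$$\|\mu\|_*=\sup_{a\in\mathbb D}\int\frac{1-|a|^2}{|1-\bar\xi a|^2}\,d\mu(\xi).$$
This is comparable to the usual Carleson norm [G, Chapter VI]. We use Garnett's approximation theorem [G, Theorem VIII.6.1], with the constant obtained by Dahlberg [D].

> **Approximation theorem.** If $g$ is harmonic in $\mathbb D$, $|g|\le1$ and $0<\delta<1$, there is $\psi\in C^\infty(\mathbb D)$ with $|\psi-g|\le\delta$ and $\big\||\nabla\psi|\,dA\big\|_*\le C/\delta$.

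(An approximant of locally bounded variation is made smooth by the usual mollification.) The first lemma is Jones's construction [J].

**Lemma 1.** *Let $\mu$ be a finite absolutely continuous positive measure with compact support in $\mathbb D$. There is a bounded measurable function $J(\zeta,z)$, defined for $\zeta\in\operatorname{supp}\mu$ and holomorphic in $z$ on a fixed neighborhood of $\overline{\mathbb D}$, such that $J(\zeta,\zeta)=1$ and*
$$\int\frac{|J(\zeta,z)|}{|z-\zeta|}\,d\mu(\zeta)\le e^2\|\mu\|_*\qquad(z\in\mathbb T).$$

*Proof.* Assume $M=\|\mu\|_*>0$ and set
$$H_\zeta(z)=\frac1M\int_{|\xi|\ge|\zeta|}\frac{1+\bar\xi z}{1-\bar\xi z}\,d\mu(\xi),\qquad J(\zeta,z)=\frac{1-|\zeta|^2}{1-\bar\zeta z}\,e^{H_\zeta(\zeta)-H_\zeta(z)}.$$
Since $1-|\xi\zeta|^2\le2(1-|\zeta|^2)$ for $|\xi|\ge|\zeta|$, we have $\operatorname{Re}H_\zeta(\zeta)\le2$. Fix $z\in\mathbb T$ and let $d\nu=M^{-1}(1-|\xi|^2)|1-\bar\xi z|^{-2}d\mu$. The integral in the lemma is at most
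$$e^2M\int e^{-\nu\{|\xi|\ge|\zeta|\}}\,d\nu(\zeta)\le e^2M.\qquad\square$$

The next lemma approximates $\bar\phi$ in the hyperbolic metric, with a Carleson bound at each scale separately.

**Lemma 2.** *Let $\phi$ be holomorphic near $\overline{\mathbb D}$ with $|\phi|<1$ there, and let $0<\varepsilon\le1/2$. For $k\ge0$ put*
$$X_k=\{z\in\mathbb D:2^{-k-1}<1-|\phi(z)|\le2^{-k}\}.$$
*There is $b\in C^\infty(\overline{\mathbb D})$, with $\bar\partial b$ compactly supported in $\mathbb D$, such that*
$$|b-\bar\phi|\le\varepsilon(1-|\phi|),\qquad \big\|2^k|\bar\partial b|\,1_{X_k}\,dA\big\|_*\le C/\varepsilon\quad\text{for all }k.$$

*Proof.* Fix a smooth function $\beta$ on $\mathbb C$ equal to $1$ for $|\xi|\le1/4$ and to $0$ for $|\xi|\ge1/2$. For $l\ge0$ put
$$\theta_l(\xi)=\big(1-|\xi|^{2^{1-l}}\big)\big(\beta(\xi^2)-\beta(\xi)\big).$$
This is supported in $1/4\le|\xi|\le2^{-1/2}$, and $|\nabla\theta_l|\le C2^{-l}$. Telescoping gives $\sum_l\theta_l(\phi^{2^l})=(1-|\phi|^2)(1-\beta(\phi))$, so
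$$\bar\phi=\beta(\phi)\bar\phi+\frac1\phi\Big[1-\beta(\phi)-\sum_l\theta_l(\phi^{2^l})\Big].$$

Let $\delta=c\varepsilon\le1/16$, with $c$ a small absolute constant. Let $\psi_l$ be a $\delta$-approximant of $\phi^{2^l}$ from the approximation theorem. Define
$$b_0=\beta(\psi_0)\bar\psi_0+\frac1\phi\Big[1-\beta(\psi_0)-\sum_l\theta_l(\psi_l)\Big].$$
The sums are finite, and both brackets vanish where $|\phi|<1/8$. Thus $b_0$ is smooth in $\mathbb D$.

Consider a point of $X_k$. Both $\theta_l(\psi_l)$ and $\theta_l(\phi^{2^l})$ vanish near it unless $1/8\le|\phi|^{2^l}\le7/8$ there. In that case $1-|\phi|\asymp\log(1/|\phi|)\asymp2^{-l}$, so $|l-k|\le C$. Likewise $\beta(\psi_0)$ and $\beta(\phi)$ vanish near the point unless $k\le1$. Since $\phi$ is holomorphic, on $X_k$ we obtain
$$|b_0-\bar\phi|\le C\delta2^{-k},\qquad|\bar\partial b_0|\le C2^{-k}\sum_{|l-k|\le C}|\nabla\psi_l|.$$
So $b_0$ satisfies both required inequalities if $c$ is small.

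It remains to arrange compact support. The function $\phi^\#(z)=\overline{\phi(1/\bar z)}$ is holomorphic near $\mathbb T$ and equals $\bar\phi$ on $\mathbb T$. For small $h>0$ we therefore have $|\phi^\#-\bar\phi|\le\varepsilon(1-|\phi|)$ on $1-2h\le|z|\le1$. Take a smooth cutoff $0\le\eta\le1$, equal to $1$ for $|z|\le1-2h$ and to $0$ for $|z|\ge1-h$, with $|\nabla\eta|\le C/h$. Set $b=\eta b_0+(1-\eta)\phi^\#$. Then
$$\bar\partial b=\eta\,\bar\partial b_0+(b_0-\phi^\#)\,\bar\partial\eta.$$
On $X_k$ the last term has modulus at most $2^{-k}|\nabla\eta|$, and $\||\nabla\eta|\,dA\|_*\le C$. $\square$

## 3. Proof of Theorem A

### 3.1. Disjoint graphs

**Proposition 3.** *The extension operator of Theorem A exists when $V$ is the union of the pairwise disjoint graphs of holomorphic maps $\phi_1,\dots,\phi_m:\mathbb D\to\mathbb D$.*

*Proof.* It suffices to construct operators for the dilated data $\phi_j(rz)$, $f_j(rz)$, $r<1$. Indeed, by Montel's theorem, their limit along an ultrafilter as $r\to1$ is a linear extension operator with the same bound. So assume that the data are holomorphic, and the hypotheses hold, near $\overline{\mathbb D}$. Normalize $\|f\|_{\mathcal P}\le1$.

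Take $\varepsilon=1/(2m)$, so that $(1+\varepsilon)^m\le(1-\varepsilon)^{-m}\le2$. Lemma 2 applied to $\phi_j$ gives functions $b_j$, sets $X_{jk}$, and measures
$$\mu_{jk}=2^k|\bar\partial b_j|\,1_{X_{jk}}\,dA,\qquad\|\mu_{jk}\|_*\le Cm.$$
From $|b_j-\bar\phi_j|\le\varepsilon(1-|\phi_j|)$ we get, for $|w|\le1$,
$$\Big|\frac{1-b_jw}{1-\bar\phi_jw}-1\Big|\le\varepsilon,\qquad 1-|b_j|\ge(1-\varepsilon)(1-|\phi_j|).\tag{2}$$
These inequalities and $|1-b_j\phi_j|\le1-|b_j|^2+|\phi_j-\bar b_j|$ give
$$|1-b_j\phi_j|\le\frac{1-|b_j|^2}{1-\varepsilon},\qquad|1-b_j\phi_j|\le3(1-|\phi_j|).\tag{3}$$

**Step 1: a smooth interpolant.** Put
$$R(z,w)=\prod_j\frac{w-\phi_j(z)}{1-b_j(z)w},\qquad \alpha_i(z)=\frac{f_i(z)}{\partial_wR(z,\phi_i(z))}.$$
By (2), $1/2\le|R|\le2$ for $|w|=1$. Define
$$L=R\sum_i\frac{\alpha_i}{w-\phi_i}=\sum_if_i\prod_{j\ne i}\frac{w-\phi_j}{\phi_i-\phi_j}\prod_j\frac{1-b_j\phi_i}{1-b_jw}.\tag{4}$$
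This function is smooth in $z$, holomorphic in $w$, and equal to $f$ on $V$.

Fix $z$, and choose $h\in H^\infty$ with $\|h\|_\infty\le1$ and $h(\phi_i)=f_i$. By the residue theorem,
$$c_n:=\sum_i\alpha_i\phi_i^n=\frac1{2\pi \mathrm i}\int_{\mathbb T}\frac{h(w)}{R(z,w)}\,w^n\,dw\qquad(n\ge0).$$
The Hankel matrices $(c_{r+s})_{r,s\ge0}$ and $(c_{r+s+1})_{r,s\ge0}$ have rank at most $m$ by the first expression, and norm at most $2$ by the second. So each has trace norm at most $2m$. Summing the moduli of their diagonal entries gives $\sum_n|c_n|\le4m$.

Put $\gamma_j=\sum_i\alpha_i/(1-b_j\phi_i)=\sum_nc_nb_j^n$. Since $L=R\sum_nc_nw^{-n-1}$ for $|w|=1$, we conclude that
$$|L|\le8m,\qquad|\gamma_j|\le4m.\tag{5}$$

Differentiation with respect to $b_j$ multiplies the $i$-th term of (4) by $(w-\phi_i)/\big((1-b_jw)(1-b_j\phi_i)\big)$. As $f_i$ and $\phi_i$ are holomorphic,
$$\bar\partial_zL=R\sum_j\frac{\gamma_j\,\bar\partial b_j}{1-b_jw}.\tag{6}$$

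**Step 2: a correction vanishing on $V$.** We insert holomorphic weights into the Cauchy kernel, in the spirit of [BA]. Define
$$W_j=\frac{1-b_j(\zeta)\phi_j(\zeta)}{1-b_j(\zeta)\phi_j(z)},\qquad G_j=\frac{w-\phi_j(z)}{1-b_j(\zeta)w}\,W_j,\qquad \Omega_j(\zeta,z,w)=\frac{W_j}{1-b_j(\zeta)w}\prod_{i=1}^mG_i.$$
The function $\Omega_j$ is holomorphic in $(z,w)$ and vanishes for $(z,w)\in V$. At $z=\zeta$ it equals $R(\zeta,w)/(1-b_j(\zeta)w)$.

Let $J_{jk}$ be the function of Lemma 1 for $\mu_{jk}$, and set
$$u(z,w)=\frac1\pi\sum_{j,k}\int_{X_{jk}}\frac{J_{jk}(\zeta,z)}{z-\zeta}\,\Omega_j(\zeta,z,w)\,\gamma_j(\zeta)\,\bar\partial b_j(\zeta)\,dA(\zeta).$$
The sum is finite. The function $u$ is continuous on $\overline{\mathbb D}^2$, holomorphic in $w$, and zero on $V$. Since $1/(\pi z)$ is the fundamental solution of $\bar\partial$, (6) gives $\bar\partial_zu=\bar\partial_zL$ as distributions.

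Hence $F=L-u$ is holomorphic in $\mathbb D^2$, continuous on its closure, and equal to $f$ on $V$. It depends linearly on $f$, because $b_j$ and $J_{jk}$ do not depend on $f$.

**Step 3: the estimate.** Write $b=b_j(\zeta)$ and $M(v)=(v-\bar b)/(1-bv)$. Then
$$G_j=\frac{1-b\phi_j(\zeta)}{1-|b|^2}\big(M(w)-M(\phi_j(z))\big).$$
So $|G_j|\le2/(1-\varepsilon)$ by (3). In particular, $\prod_{i\ne j}|G_i|\le2^m$.

Now let $\zeta\in X_{jk}$ and put
$$x=|1-bw|,\qquad y=|1-b\phi_j(z)|,\qquad t=|w-\phi_j(z)|.$$
By (2), $x,y\ge2^{-k-2}$. Also $t\le|w-\bar b|+|\phi_j(z)-\bar b|\le x+y$. Therefore $xy\ge2^{-k-4}\max(2^{-k},t)$. Using (3),
$$2^{-k}|\Omega_j|\le2^m\,\frac{2^{-k}\,t\,|1-b\phi_j(\zeta)|^2}{x^2y^2}\le C2^m\min\Big(2^kt,\frac1{2^kt}\Big).$$
The number $t$ depends on neither $\zeta$ nor $k$, and $\sum_k\min(2^kt,1/(2^kt))\le4$.

For $(z,w)\in\mathbb T^2$, Lemma 1 and (5) now give
$$|u(z,w)|\le\sum_{j=1}^m4m\cdot C2^m\cdot\sup_k\|\mu_{jk}\|_*\le Cm^32^m.$$
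Together with (5) and the maximum principle, this bounds $F$. $\square$

### 3.2. Removing the branch points

Let $V$ be any $m$-sheeted curve. By the same dilation and limit argument, we may assume that $\Sigma$ is finite, that $\hat f$ is bounded, and that all roots satisfy $|w|\le s<1$. After an automorphism in $z$, we may assume $0\notin\Sigma$. We lift to a covering and then project back, an idea that goes back to Forelli [F].

Let $\Pi:\mathbb D\to\mathbb D\setminus\Sigma$ be the universal covering map with $\Pi(0)=0$. By path lifting, its radial limits lie in $\mathbb T\cup\Sigma$. Each point of $\Sigma$ is a radial limit only on a null set, so $\Pi$ is inner. An inner function vanishing at $0$ preserves arc length measure on $\mathbb T$. We can therefore define a contraction $\mathcal A$ on $L^\infty(\mathbb T)$ by
$$\int_{\mathbb T}(\mathcal Ah)\,g=\int_{\mathbb T}h\,(g\circ\Pi)\qquad(g\in L^1).$$
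Then $\mathcal A1=1$, and $\mathcal A((g\circ\Pi)h)=g\,\mathcal Ah$ for $g\in L^\infty$. Testing with $g=z^n$, $n\ge1$, shows that $\mathcal AH^\infty\subset H^\infty$. Acting in the first variable, $\mathcal A$ is a contraction on $H^\infty(\mathbb D^2)$; holomorphy follows by expanding in powers of $w$.

The roots of $P(\Pi(\zeta),\cdot)$ are distinct for every $\zeta\in\mathbb D$, so they form $m$ disjoint holomorphic graphs. Proposition 3 extends $f(\Pi(\zeta),w)$ from these graphs to a function $\tilde F$ of norm at most $Cm^32^m\|f\|_{\mathcal P}$. We can write
$$\tilde F(\zeta,w)-\hat f(\Pi(\zeta),w)=P(\Pi(\zeta),w)\,H(\zeta,w)$$
with $H$ holomorphic. Since $|P|$ is bounded below for $|w|\ge(1+s)/2$, the maximum principle in $w$ shows that $H$ is bounded. Applying $\mathcal A$ gives
$$\mathcal A\tilde F-\hat f=P\cdot\mathcal AH.$$
Thus $Ef=\mathcal A\tilde F$ is the required linear extension.

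### 3.3. The lower bound

Take distinct $\lambda_1,\dots,\lambda_m\in\mathbb T$ with $\lambda_m=1$ and $|\lambda_j-1|\le1$. Let $V$ be the union of the lines $w=\lambda_jz$, and let $f=\prod_{j<m}(w-\lambda_jz)$. By (1),
$$\|f\|_z=\frac{|f_m(z)|}{D_m(z)}=\prod_{j<m}\big|1-\bar\lambda_j|z|^2\big|\le1.$$
If $F$ extends $f|_V$, each homogeneous part of $F-f$ vanishes on $m$ lines. The parts of degree less than $m$ are therefore zero, and $f$ is the homogeneous part of $F$ of degree $m-1$. Averaging over rotations gives
$$\|F\|_\infty\ge\sup_{\mathbb D^2}|f|\ge\prod_{j<m}|1+\lambda_j|.$$
This tends to $2^{m-1}$ as all $\lambda_j\to1$. Theorem A is proved. $\square$

I do not know the correct factor between $2^{m-1}$ and $Cm^32^m$.

**Remark.** Theorem A has no analogue in $\mathbb D^3$, even for two sheets. This follows from Rao's example [R]. Let $B_1,B_2$ be Blaschke products without common zeros and with $\inf(|B_1|+|B_2|)=0$. Put $f=0$ on $\{(z,0,0)\}$ and $f=B_1B_2$ on $\{(z,B_1^2,B_2^2)\}$.

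Each fiber problem is solvable with norm at most $1$, since $|B_1B_2|\le\max|B_i|^2$. A bounded extension would give $B_1B_2=g_1B_1^2+g_2B_2^2$ with $g_i\in H^\infty$. Then $B_2$ divides $g_1$ and $B_1$ divides $g_2$, so $1\in B_1H^\infty+B_2H^\infty$, a contradiction.

## 4. Geometry at the torus

Let $Z$ and $V$ be as in Theorem D, with coordinates $(z,w)\in\mathbb C\times\mathbb C^{d-1}$. The projection $z:V\to\mathbb D$ is proper, so it is a branched covering with some number $m$ of sheets. From now on, implied constants may depend on $V$.

The following lemma is known for plane curves; compare [AMS].

**Lemma 4.** *Let $\tau\in\mathbb T$. The branches of $Z$ above $\tau$ are the graphs of $m$ distinct holomorphic germs $w_1,\dots,w_m$, and they give the fibers of $V$ near $\tau$. Each scalar component $v$ of each $w_j$ is unimodular on $\mathbb T$ and satisfies $\tau v'(\tau)/v(\tau)>0$. In particular $1-|v(z)|\asymp1-|z|$ for $z\in\mathbb D$ near $\tau$.*

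*Proof.* The set $Z\cap\{|z|\le1\}$ is compact. So the fiber over $\tau$ is finite, and the branches through it contain all nearby fibers of $V$.

Each branch has an injective parametrization in which $z=\tau\exp(\mathrm it^n)$ and each other coordinate has the form $v=\sigma\exp(\mathrm iy(t))$, with $\sigma\in\mathbb T$ and $y=\sum_{r\ge1}a_rt^r$. Here $y$ is real whenever $t^n$ is real. So both $a_r$ and $a_re^{\mathrm i\pi r/n}$ are real, and $a_r=0$ unless $n$ divides $r$. Injectivity forces $n=1$.

Finally, $\operatorname{Im}y>0$ when $\operatorname{Im}t>0$. This forces $a_1>0$, and $a_1=\tau v'(\tau)/v(\tau)$. $\square$

**Lemma 5.** *Fix $\tau$ and $i$. There are a polynomial $Y$ and an integer $\ell\ge0$ such that $g=(z-\tau)^{-\ell}Y$ belongs to $H^\infty(V)$ and, as $z\to\tau$, tends to $1$ on the $i$-th branch and to $0$ on the others.*

*Proof.* Choose a linear form $\lambda$ for which the germs $v_j=\lambda(w_j)$ are distinct. Let $\ell=\sum_{j\ne i}\operatorname{ord}_\tau(v_i-v_j)$, and let $T_j$ be the Taylor polynomial of $v_j$ at $\tau$ of order $\ell$. The polynomial $\prod_{j\ne i}(\lambda(w)-T_j(z))$ vanishes to order exactly $\ell$ on the $i$-th branch, and to higher order on the others. A constant multiple of it serves as $Y$. $\square$

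## 5. Proofs of Theorem B and Corollary C

Here $d=2$. The identity $|1-\bar ab|^2=|a-b|^2+(1-|a|^2)(1-|b|^2)$ and Lemma 4 give, for $z\in\mathbb D$ near $\tau$,
$$\frac1{\rho(w_i,w_j)}\asymp1+\frac{1-|z|}{|z-\tau|^{k_{ij}}}.$$
Consequently, if $i$ attains the maximum defining $\kappa(\tau)$, then
$$\frac1{D_j(z)}\lesssim|z-\tau|^{-\kappa(\tau)}\ \text{ for all }j,\qquad\frac1{D_i(r\tau)}\asymp(1-r)^{-\kappa(\tau)}.\tag{7}$$

**Proof of B(1).** By (1), (7) and compactness of $\mathbb T$, there is $r_0<1$, with $\Sigma\subset\{|z|<r_0\}$, such that
$$\|f\|_z\lesssim\|f\|_V/|q_V(z)|\tag{8}$$
for $r_0\le|z|<1$ and all $f\in H^\infty(V)$.

For $|z|=r_0$ and $|w|\le1$, Lagrange's formula gives $|\hat f(z,w)|\lesssim\|f\|_V$. The maximum principle extends this to $|z|\le r_0$. So (8) holds for every $z\notin\Sigma$, that is, $\|q_Vf\|_{\mathcal P}\lesssim\|f\|_V$. Take $F=E(q_Vf)/q_V$. $\square$

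**Proof of B(2).** Take $i$ as in (7) and $g$ from Lemma 5. By (1) and (7), for $r$ near $1$,
$$\|g\|_{r\tau}\gtrsim(1-r)^{-\kappa(\tau)}.\tag{9}$$
Every holomorphic extension $F$ satisfies $\sup_w|F(r\tau,w)|\ge\|g\|_{r\tau}$. $\square$

**Proof of B(3).** Write $\kappa=\kappa(V)$. Since $C_N\ge1$ is nondecreasing, it suffices to treat large $N$.

For the lower bound, choose $\tau$ with $\kappa(\tau)=\kappa$, and take $g$ and $\ell$ as above. The function $(1-(\bar\tau z)^n)^\ell g$ is a polynomial of degree $O(n)$, bounded on $V$ by $2^\ell\|g\|_V$. By (9), its fiber norm at $z=(1-1/n)\tau$ is $\gtrsim n^\kappa$. Hence $C_N\gtrsim N^\kappa$.

For the upper bound, let $f$ have degree at most $N$ in each variable, with $\|f\|_V\le1$. By Theorem A it suffices to show $\|f\|_z\lesssim N^\kappa$. This follows from (8) unless $z$ is within $1/N$ of a zero $\tau$ of $q_V$. Fix such a $\tau$.

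We first claim that $|f_j(z)|\lesssim1$ on the whole disk $|z-\tau|\le1/N$. This is clear for $|z|\le1$. The polynomial $\tilde f=z^Nw^N\overline{f(1/\bar z,1/\bar w)}$ has the same modulus as $f$ on $\mathbb T^2$, so $\|\tilde f\|_V\le1$ by the maximum principle on $V$. By reflection, $w_j(1/\bar z)=1/\overline{w_j(z)}$. For $|z|>1$ we therefore get $|f_j(z)|\le|zw_j(z)|^N\lesssim1$, which proves the claim.

Now put $s_j=(1+1/N)w_j(\tau)$ and $Q(w)=\prod_j(w-s_j)$. With $w_j=w_j(z)$, define
$$\Lambda(z,w)=\sum_if_i(z)\,\frac{w_i-s_i}{w-s_i}\prod_{j\ne i}\Big(\frac{w-w_j}{w-s_j}\cdot\frac{w_i-s_j}{w_i-w_j}\Big).$$
Then $Q\Lambda$ is the remainder of $Qf$ on division by $\prod_j(w-w_j(z))$. So $\Lambda$ is holomorphic in $z$ across $\tau$.

Let $|z-\tau|=1/N$ and $|w|\le1$. Then $|w_j-s_j|\lesssim1/N\le|w-s_j|$, so every quotient involving the variable $w$ is bounded. The remaining quotients satisfy
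$$\Big|\frac{w_i-s_j}{w_i-w_j}\Big|\lesssim1+N^{k_{ij}-1}.$$
Thus $|\Lambda|\lesssim N^\kappa$ on this circle, and by the maximum principle also inside it. For $z\in\mathbb D$ in this disk, $\Lambda(z,\cdot)$ interpolates $f$ on the fiber. Hence $\|f\|_z\lesssim N^\kappa$. $\square$

**Proof of Corollary C.** Parts (1) and (2) of Theorem B give (a)⇒(c)⇒(b)⇒(a). Part (3) gives (d)⇒(a).

*(c)⇒(d).* Let $f$ be a matrix polynomial, and apply the extension operator entrywise to obtain $F$. Testing against pairs of unit vectors shows that $M:=\|F\|_\infty$ is at most the norm of the operator times $\|f\|_V$. Since $p$ is square-free, $H=(F-f)/p$ is holomorphic in $\mathbb D^2$.

Let $r_n\uparrow1$. For $z\in\mathbb T$ the roots of $p(z,\cdot)$ are unimodular. So on $\mathbb T^2$ we have $p(z,r_nw)\ne0$ and $|p(z,w)/p(z,r_nw)|\le2^m$. Choose $t_n<1$ tending to $1$ so fast that
$$\Theta_n=p(z,w)/p(t_nz,r_nw)$$
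is bounded by $2^{m+1}$ on $\mathbb T^2$. The functions $F_n=f+p\cdot H(t_nz,r_nw)$ are holomorphic near $\overline{\mathbb D}^2$, and on $\mathbb T^2$
$$F_n=f+\Theta_n\cdot(F-f)(t_nz,r_nw).$$
In particular they are uniformly bounded.

On $\mathbb T^2\setminus Z_p$ we have $\Theta_n\to1$. On $\mathbb T^2\cap Z_p\subset\overline V$ we have $F_n=f$. In both cases $\limsup\|F_n(z,w)\|\le M$. Thus $(\|F_n\|-M)_+\to0$ boundedly and pointwise, hence weakly in $C(\mathbb T^2)$.

By Mazur's lemma, for any $\eta>0$ some convex combination of the $F_n$ has supremum norm less than $M+\eta$. It has the form $f+pH_0$ with $H_0$ holomorphic near $\overline{\mathbb D}^2$. Replacing $H_0$ by a Taylor polynomial proves (d). (If $f|_V=0$, take the zero polynomial.)

*(d)⇒(e).* Every irreducible component of $Z_p$ meets $\mathbb D^2$, so $p$ divides $F-f$ and $f(S,T)=F(S,T)$. Andô's theorem [An] gives $\|F(S,T)\|\le\sup_{\mathbb D^2}\|F\|$, for scalar or matrix polynomials.

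*(e)⇒(d).* Cole's theorem [BD, §50] says that a quotient of a uniform algebra by a closed ideal is isometrically an algebra of Hilbert space operators. Apply it to the bidisk algebra modulo the closure of $p\,\mathbb C[z,w]$. The images $S,T$ of $z,w$ are commuting contractions with $p(S,T)=0$, and $\|f(S,T)\|=\inf_h\|f+ph\|_\infty$ over polynomials $h$. $\square$

## 6. Proof of Theorem D

**Necessity.** Suppose the branches $w_i,w_j$ are tangent above $\tau$, so that $|w_i-w_j|=O(|z-\tau|^2)$. By Lemma 4, at $z=r\tau$ their pseudohyperbolic distance tends to $0$ in every coordinate. The Schwarz lemma then gives
$$F(r\tau,w_i(r\tau))-F(r\tau,w_j(r\tau))\to0$$
for every $F\in H^\infty(\mathbb D^d)$. So the function $g$ of Lemma 5 has no bounded extension.

**Sufficiency.** Write $w=(w^{(1)},\dots,w^{(d-1)})$. For each of the finitely many singular points $(\tau,\sigma)\in Z\cap\mathbb T^d$ and each $l$, consider
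$$\chi=\frac{\sqrt{1-\bar\sigma_lw^{(l)}}}{\sqrt{1-\bar\sigma_lw^{(l)}}+\sqrt{1-\bar\tau z}}.$$
Both principal square roots have argument in $(-\pi/4,\pi/4)$, so $\chi$ is holomorphic and $|\chi|\le1$ on $\mathbb D^d$. It is continuous on $\overline{\mathbb D}^d$ away from $\{z=\tau,\ w^{(l)}=\sigma_l\}$. Along a branch through a point of that set, it tends to $\sqrt a/(\sqrt a+1)$. Here $a=\tau v'(\tau)/v(\tau)>0$, and $v$ is the $l$-th component of the branch.

Let $\mathcal G$ be the linear span of these functions and the coordinates $w^{(l)}$. Each element of $\mathcal G$ has a limit along every branch at every point of $Z\cap\mathbb T^d$. The coordinates separate different points of a fiber, and the functions $\chi$ separate different tangent directions at one point. Since no two branches are tangent, for each $\tau\in\mathbb T$ a generic $h\in\mathcal G$ has $m$ distinct limits above $\tau$.

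For $h\in\mathcal G$ and $f\in H^\infty(V)$, write $h_j=h(z,w_j(z))$ and define
$$\Delta_h(z)=\prod_{i\ne j}(h_i-h_j),\qquad \Lambda_hf(z,w)=\Delta_h(z)\sum_if_i(z)\prod_{j\ne i}\frac{h(z,w)-h_j}{h_i-h_j}.$$
The denominators cancel. Both expressions are thus polynomials in bounded quantities, invariant under relabeling the sheets. By Riemann's removable singularity theorem, $\Lambda_h$ is a bounded linear map $H^\infty(V)\to H^\infty(\mathbb D^d)$, and $\Lambda_hf=\Delta_hf$ on $V$. The function $\Delta_h$ has a limit at each point of $\mathbb T$, so it belongs to the disk algebra.

By compactness, finitely many of the $\Delta_h$ have no common zero on $\mathbb T$. Let $B$ be the finite Blaschke product of their common zeros, with multiplicity. The functions $\Delta_h/B$ have no common zero in $\overline{\mathbb D}$. Hence $B=\sum_ha_h\Delta_h$ for some $a_h$ in the disk algebra, and $\sum_ha_h\Lambda_hf$ extends $Bf$.

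Multiplication by $B$ is an isometry of the Banach space $H^\infty(V)$, by the maximum principle. We therefore have a bounded linear extension operator on the closed subspace $BH^\infty(V)$. It remains to show that this subspace has a finite-dimensional complement spanned by polynomials.

Let $f\in H^\infty(V)$. Extend it by Cartan's theorem, and divide successively by the monic polynomials $\prod_j\big(w^{(l)}-w_j^{(l)}(z)\big)$. This gives, on $V$,
$$f=\sum_{0\le\alpha_l<m}c_\alpha(z)w^\alpha$$
with each $c_\alpha$ holomorphic in $\mathbb D$. Write $c_\alpha=r_\alpha+B\tilde c_\alpha$, where $r_\alpha$ is a polynomial of degree less than $\deg B$ and $\tilde c_\alpha$ is holomorphic. Then
$$f=\sum_\alpha r_\alpha w^\alpha+Bf_0$$
with $f_0$ holomorphic on $V$. The function $f_0$ is bounded, because $z:V\to\mathbb D$ is proper and $|B|\to1$ at $\mathbb T$. The polynomials $\sum r_\alpha w^\alpha$ lie in a fixed finite-dimensional space, which completes the proof. $\square$
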